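\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RO}{\mathbb{R}_+}
\newcommand{\ZO}{\mathbb{Z}_+}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\title{The BK inequality and negative association for absolute values of measures tied to generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random vector satisfies the BK (van den Berg--Kesten) inequality if for increasing events $A,B$ we have
$$\P(A \bx B) \leq \P(A)\P(B),$$
where $A\bx B$ means that $A$ and $B$ are guaranteed by disjoint sets of coordinates. These sets may depend on the outcome, which makes the property strictly stronger than negative association.

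We prove the BK inequality for the absolute values of the coordinates in three families of measures tied to generalized Orlicz balls, including the uniform measures on all $\ell_p^n$ balls. On the way we prove it for independent log--concave variables conditioned on their sum. We also extend the known negative association theorem from one Orlicz constraint to any laminar family of constraints, under the optimal assumption on the defining functions.
\end{abstract}

\section{Introduction}

We shall strengthen a theorem of Wojtaszczyk \cite{W}: if $X$ has density $m(\sum f_i(|x_i|))$, where the $f_i$ are Young functions and $m$ is log--concave and decreasing, then $|X_1|,\ldots,|X_n|$ are negatively associated. The uniform measure on a generalized Orlicz ball was treated earlier by Pilipczuk and Wojtaszczyk \cite{PW}. Products of such measures were recently considered in \cite{BMM}, in connection with Sudakov minoration. We go further in two directions.

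In Theorem \ref{thmBK} we replace negative association by the BK inequality. This is done for all $\ell_p^n$ balls; for arbitrary Young functions when $m$ is an $n$--fold integral of a log--concave function; and for all log--concave $m$, monotone or not, when the derivatives of the $f_i^{-1}$ are log--concave. In Theorem \ref{thmNA}, which contains the whole theorem of \cite{W}, we prove negative association under any family of constraints whose sets of coordinates are pairwise nested or disjoint. Proposition \ref{sharp} shows that the assumptions on the $f_i$ in the last two results cannot be weakened. One natural statement remains open: we have not been able to prove or disprove the BK inequality for the uniform measure on an \emph{arbitrary} generalized Orlicz ball.

Monotonicity is never meant in the strict sense, and vectors are ordered coordinate--wise. We write $[n]=\{1,\ldots,n\}$, $S_T(x)=\sum_{i\in T}x_i$ and $S(x)=\sum_i x_i$. By $x^I$ we denote $x$ with the coordinates outside $I$ replaced by zeros. A set $A$ in $\RO^n$ (or in $\ZO^n$) is increasing if $x\in A$ and $y\geq x$ imply $y\in A$. The support of a log--concave sequence is required to be an interval.

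\begin{Def}
A random vector $Y$ in $\RO^n$ is {\em negatively associated} if $\cov(\varphi(Y),\psi(Y))\leq 0$ for all bounded increasing Borel functions $\varphi,\psi$ depending on disjoint sets of coordinates. For increasing sets $A,B\subset \RO^n$ put
$$A\bx B=\{x : x^I\in A \mbox{ and } x^{[n]\setminus I}\in B \mbox{ for some } I\subset[n]\}.$$
We say $Y$ {\em satisfies the BK inequality} if $\P(Y\in A\bx B)\leq \P(Y\in A)\P(Y\in B)$ for all increasing Borel sets $A,B$.
\end{Def}

If $A$ and $B$ depend on disjoint sets of coordinates, then $A\bx B=A\cap B$. Integrating over level sets, we see that the BK inequality implies negative association. The converse is false \cite{M}. As an example of the gain, if $Y_1^*\geq\ldots\geq Y_n^*$ are the ordered coordinates of $Y$, the BK inequality gives
$$\P(Y^*_{k+l}>u)\leq \P(Y_k^*>u)\,\P(Y_l^*>u),$$
although both events on the right depend on all the coordinates.

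Note that $A\bx B$ is contained in the Minkowski sum $A+B$, and that both sets are increasing. The boundary of an increasing set has Lebesgue measure zero, since inside the open orthant it meets every line parallel to $(1,\ldots,1)$ at most once.

The inequality was proved for product measures in \cite{BK}, where the version with $A+B$ also appears. Few dependent examples are known. Van den Berg and Jonasson \cite{BJ} proved it for (weighted) random subsets of fixed size, and van den Berg and Gandolfi \cite{BG} for the antiferromagnetic Curie--Weiss model and its version with three--body interactions. For log--concave variables conditioned on their sum and for Dirichlet distributions negative association goes back to Joag--Dev and Proschan \cite{JP}. To our knowledge the BK inequality for them is new.

We shall use the following classes of functions.

\begin{Def}
For an increasing function $f:\RO\to[0,\infty]$ let $F(t)$ be the length of the interval $\{x\geq 0: f(x)\leq t\}$, and assume $F$ is finite and not identically zero. We call $f$ {\em regular} if $F$ is log--concave on $\RO$, and {\em strongly regular} if $F(t)=\int_0^t\rho$ for a log--concave function $\rho$.
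\end{Def}

A Young function (a convex increasing $f$ with $f(0)=0$, which is not identically zero and is finite at some positive point) is regular, as its $F$ is concave. The function $x^p$ is regular for all $p>0$ and strongly regular for $p\leq 1$. Examples of strongly regular Young functions are $x$ and $-\log(1-x)$, and also their modifications equal to $\infty$ beyond a given point. We always put $m(\infty)=0$.

We shall need Reimer's theorem and one simple lemma.

\begin{thm}[Reimer \cite{R}]\label{reimer}
Let $E_1,E_2$ be events in a finite product of finite probability spaces. Let $E$ be the set of those $\omega$ for which there are disjoint sets of indices $K_1,K_2$ such that, for $j=1,2$, every $\omega'$ agreeing with $\omega$ on $K_j$ lies in $E_j$. Then $\P(E)\leq\P(E_1)\P(E_2)$.
\end{thm}

\begin{lemma}\label{transfer}
Let $Y$ satisfy the BK inequality, and let $\psi_1,\ldots,\psi_n$ be non--negative increasing Borel functions depending on pairwise disjoint sets of coordinates $J_1,\ldots,J_n$. Then $\psi(Y)=(\psi_1(Y),\ldots,\psi_n(Y))$ satisfies the BK inequality.
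\end{lemma}

\begin{proof}
If $J=\bigcup_{i\in I}J_i$, then $\psi(y^J)\geq\psi(y)^I$ and $\psi(y^{J^c})\geq \psi(y)^{I^c}$. Hence $\psi^{-1}(A\bx B)\subset\psi^{-1}(A)\bx\psi^{-1}(B)$.
\end{proof}

\section{A Reimer type lemma}

The main tool is a counting inequality on the middle level of a box. For the cube $\{0,1\}^n$ it is Proposition 2.1 of \cite{BJ}, proved there by splitting the middle level into smaller cubes. For a general box we shall count dimensions of spaces of polynomials instead. The idea of attacking disjoint occurrence by linear algebra is due to Reimer \cite{R}.

\begin{lemma}\label{count}
Let $a\in\ZO^n$ satisfy $S(a)=2k$ for an integer $k$, and let
$$Q=\{y\in\ZO^n:y\leq a\},\qquad M=\{y\in Q:S(y)=k\}.$$
Then for any increasing sets $A,B\subset\ZO^n$
$$\#\big((A+B)\cap M\big)\leq\#\{y\in M: y\in A,\ a-y\in B\}.$$
\end{lemma}

\begin{proof}
Let $P_j$ be the space of restrictions to $Q$ of real polynomials of degree at most $j$, with $P_{-1}=\{0\}$, and let $Q_j=\{y\in Q:S(y)\leq j\}$. For $x\in\ZO^n$ put
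$$u_x(y)=\prod_{i=1}^n y_i(y_i-1)\cdots(y_i-x_i+1).$$
This polynomial is $\prod y_i^{x_i}$ plus terms of lower degree, and for $y\in\ZO^n$ we have $u_x(y)\neq0$ exactly when $y\geq x$. Thus $u_x$ vanishes on $Q$ if $x\notin Q$, and the matrix $(u_x(y))_{x,y\in Q_j}$ is triangular with a non--zero diagonal. Consequently $(u_x)_{x\in Q_j}$ is a basis of $P_j$, and restriction to $Q_j$ is an isomorphism of $P_j$ onto the space of all functions on $Q_j$.

We shall need the following observation, valid for any increasing set $D$:
\begin{equation}\label{obs}
\mbox{if } G\in P_j \mbox{ vanishes on } Q_j\setminus D, \mbox{ then } G \mbox{ vanishes on } Q\setminus D.
\end{equation}
Indeed, write $G=\sum_{x\in Q_j}c_xu_x$. Suppose $c_x\neq0$ for some $x\notin D$, and take a minimal such $x$. All points below $x$ lie outside $D$, so $G(x)=c_xu_x(x)\neq0$, a contradiction. Therefore only the $u_x$ with $x\in D$ occur in $G$, and they vanish outside $D$.

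Now let $U=\{y\in Q:y\in A,\ a-y\in B\}$, and let $W_j$ consist of those functions in $P_j$ which vanish outside $U$. We shall prove that
\begin{equation}\label{two}
\#\big((A+B)\cap M\big)\leq\dim W_k-\dim W_{k-1}\leq\#(U\cap M).
\end{equation}

For each $x\in(A+B)\cap M$ choose $p\in A$ and $q\in B$ with $x=p+q$, and put $g_x(y)=u_p(y)u_q(a-y)$. If $g_x(y)\neq0$ for some $y\in Q$, then $y\geq p$ and $a-y\geq q$, so $y\in U$. Thus $g_x\in W_k$. Comparing the terms of the highest degree we get $g_x=\pm u_x$ modulo $P_{k-1}$. The $g_x$ are therefore linearly independent modulo $W_{k-1}$, which gives the first inequality.

For the second one consider the restriction map from $W_k$ to the functions on $U\cap M$. It suffices to show that its kernel is contained in $L\cdot W_{k-1}$, where $L(y)=S(y)-k$. Let $H$ belong to the kernel, so that $H$ vanishes on the whole of $M$. Choose $G\in P_{k-1}$ equal to $H/L$ on $Q_{k-1}$. Then $H-LG$ lies in $P_k$ and vanishes on $Q_k$, so $H=LG$ on $Q$. It follows that $G$ vanishes outside $U\cup M$.

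In particular $G$ vanishes on $Q_{k-1}\setminus A$, and by (\ref{obs}) on $Q\setminus A$. The function $z\mapsto G(a-z)$ also lies in $P_{k-1}$. If $z\in Q_{k-1}\setminus B$, then $a-z\notin U$ and $S(a-z)>k$, so $G(a-z)=0$. By (\ref{obs}) we get $G(a-z)=0$ for all $z\in Q\setminus B$. Hence $G\in W_{k-1}$, and (\ref{two}) is proved.
\end{proof}

To pass from counting to measures we take two independent copies and fix their sum. For $\{0,1\}$--valued variables this is the folding argument of \cite{R} and \cite{BJ}.

\begin{lemma}\label{lattice}
Let $m,\rho_1,\ldots,\rho_n$ be finitely supported log--concave sequences on $\ZO$, and let $\P(Y=y)$ be proportional to $m(S(y))\prod\rho_i(y_i)$. Then for increasing $A,B\subset\ZO^n$
$$\P(Y\in A+B)\leq\P(Y\in A)\,\P(Y\in B).$$
\end{lemma}

\begin{proof}
Let $t=\max\supp m$. Add a coordinate with the log--concave weight $j\mapsto m(t-j)$, $0\leq j\leq t$, on which $A$ and $B$ do not depend. This reduces the problem to the case $m=\1_{\{t\}}$. Putting $w(x)=\prod\rho_i(x_i)$, we then have to prove
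$$\sum_{S(x)=S(x')=t}w(x)w(x')\big(\1_A(x)\1_B(x')-\1_{A+B}(x)\big)\geq0.$$
We shall show this for the part of the sum with $x+x'=c$, where $c$ is fixed and $S(c)=2t$.

The sequence $j\mapsto\rho_i(j)\rho_i(c_i-j)$ is log--concave and symmetric about $c_i/2$. So it is a non--negative combination of the indicators of the intervals $[l_i,c_i-l_i]$, where $l_i\in\ZO$ and $2l_i\leq c_i$. Hence we may replace $w(x)w(c-x)$ by the indicator of a box $\{l\leq x\leq c-l\}$. Put $a=c-2l$ and $x=l+y$. Then $x'=l+(a-y)$, and the condition $S(x)=t$ becomes $S(y)=S(a)/2$. Consider the increasing sets
$$A'=\{y\in\ZO^n:l+y\in A\},\qquad B'=\{y\in\ZO^n:l+y\in B\}.$$
If $l+y=p+q$ with $p\in A$, $q\in B$, then, taking positive parts coordinate--wise,
$$y=(p+q-l)_+\geq(p-l)_++(q-l)_+\in A'+B'.$$
Thus $x\in A+B$ implies $y\in A'+B'$, and the required inequality follows from Lemma \ref{count} applied to $A'$ and $B'$.
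\end{proof}

For $\{0,1\}$--valued coordinates this gives the BK inequality for all measures proportional to $m(S(\omega))\prod w_i^{\omega_i}$ with $m$ log--concave. It contains the results of \cite{BJ} and \cite{BG} mentioned above, and answers the question in \cite[Section 1.2]{BG} on Curie--Weiss models with interactions of higher order.

\section{The BK inequality for absolute values}

We begin with the continuous version of Lemma \ref{lattice}.

\begin{lemma}\label{cont}
Let $1\leq k\leq n$, let $m,\rho_1,\ldots,\rho_n$ be log--concave functions on $\RO$, and let $Y$ have a density on $\RO^n$ proportional to $m(y_1+\ldots+y_k)\prod_{i=1}^n\rho_i(y_i)$. Then for increasing $A,B\subset\RO^n$
$$\P(Y\in A+B)\leq\P(Y\in A)\,\P(Y\in B).$$
In particular $Y$ satisfies the BK inequality.
\end{lemma}

\begin{proof}
The inequality survives limits in total variation, so we may assume that $m$ and the $\rho_i$ have compact supports. They are then bounded, and each has at most two points of discontinuity. If we add $\eps(y_{k+1}+\ldots+y_n)$ to the argument of $m$, the resulting laws converge in total variation to the law of $Y$ as $\eps\to0$. After rescaling the last $n-k$ coordinates it is therefore enough to consider $k=n$.

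Let $Y^h$ be distributed on $\Lambda=h\ZO^n$ with weights proportional to the density of $Y$. By the convergence of Riemann sums, $\P(Y^h\in D)\to\P(Y\in D)$ as $h\to0$ for every increasing set $D$. Put $e=(1,\ldots,1)$. If $y\in\Lambda$ and $y=p+q$ with $p\in A$, $q\in B$, then rounding $p$ and $q$ up to $\Lambda$ gives two points whose sum is at most $y+he$. Hence for $h\leq\eps$
$$(A+B+\eps e)\cap\Lambda\subset(A\cap\Lambda)+(B\cap\Lambda).$$
Applying Lemma \ref{lattice} and letting $h\to0$ we get $\P(Y\in A+B+\eps e)\leq\P(Y\in A)\P(Y\in B)$. As $\eps\to 0$ the sets $A+B+\eps e$ exhaust the interior of $A+B$, which finishes the proof.
\end{proof}

This does not cover the $\ell_p^n$ balls for $p>1$, where the weight $y^{1/p-1}$ appears. For them we use the classical description of the P\'olya urn by a random forest.

\begin{lemma}\label{polya}
Let $\alpha_0,\ldots,\alpha_n>0$, and let $Y$ have a density on $\{y\in\RO^n:S(y)<1\}$ proportional to $(1-S(y))^{\alpha_0-1}\prod_{i=1}^ny_i^{\alpha_i-1}$. Then $Y$ satisfies the BK inequality.
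\end{lemma}

\begin{proof}
Let $\alpha=\alpha_0+\ldots+\alpha_n$. Take roots $r_0,\ldots,r_n$ and balls $1,\ldots,N$. The balls independently choose their parents $\omega_1,\ldots,\omega_N$. Ball $k$ chooses the root $r_i$ with probability $\alpha_i/(\alpha+k-1)$, and each of the balls $1,\ldots,k-1$ with probability $1/(\alpha+k-1)$. Let $T_i(\omega)$ be the set of balls descending from $r_i$, and let $Y^N=(\#T_1,\ldots,\#T_n)/N$.

Given $\omega_1,\ldots,\omega_{k-1}$, ball $k$ joins $T_i$ with probability proportional to $\alpha_i$ plus the number of earlier balls in $T_i$. This is the P\'olya urn, so $Y^N$ converges in distribution to $Y$ (see \cite{BM}).

If $\omega'$ agrees with $\omega$ on $T_i(\omega)$, then $T_i(\omega')\supset T_i(\omega)$, because the path from a ball of $T_i(\omega)$ to $r_i$ passes only through balls of $T_i(\omega)$. Suppose now that $Y^N(\omega)^I\in A$ and $Y^N(\omega)^{[n]\setminus I}\in B$. The sets
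$$K_1=\bigcup_{i\in I}T_i(\omega),\qquad K_2=\bigcup_{i\in[n]\setminus I}T_i(\omega)$$
are disjoint. Agreement with $\omega$ on $K_1$ forces $Y^N\in A$, and agreement on $K_2$ forces $Y^N\in B$. By Theorem \ref{reimer} the vector $Y^N$ satisfies the BK inequality. As $Y$ has a density and the boundaries of $A$, $B$ and $A\bx B$ have measure zero, we may pass to the limit.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thmBK}
Let $X$ be a random vector in $\R^n$ with density proportional to $m(\sum f_i(|x_i|))$. Then $(|X_1|,\ldots,|X_n|)$ satisfies the BK inequality in each of the following cases:
\begin{enumerate}
\item[(a)] the $f_i$ are strongly regular and $m$ is any log--concave function;
\item[(b)] the $f_i$ are regular (for instance, arbitrary Young functions) and
$$m(s)=\int_0^\infty m_0(s+u)u^{n-1}du$$
for a log--concave function $m_0$;
\item[(c)] $f_i(x)=c_ix^{p_i}$ with arbitrary $c_i,p_i>0$, and $m(s)=(1-s)^\beta\1_{\{s<1\}}$ with $\beta>-1$.
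\end{enumerate}
\end{thm}

\begin{proof}
Passing to absolute values, we may assume that $X$ lives on $\RO^n$.

In case (a) let $\rho_i=F_i'$. The vector $Y=(f_i(X_i))_i$ has a density proportional to $m(S(y))\prod\rho_i(y_i)$. Since $F_i$ is continuous and $F_i(0)=0$, the function $f_i$ is strictly increasing where it is finite, and so $X_i=F_i(Y_i)$. The claim follows from Lemmas \ref{cont} and \ref{transfer}.

In case (b) consider the density on $\RO^n\times\RO^n$ proportional to
$$m_0(S(z))\prod_{i=1}^n\1_{\{f_i(x_i)\leq z_i\}}.$$
Integrating out $z$ we obtain $m(\sum f_i(x_i))/(n-1)!$, so this is the density of a pair $(X,Z)$. Integrating out $x$ we see that $Z$ has a density proportional to $m_0(S(z))\prod F_i(z_i)$. Given $Z$, the $X_i$ are independent and uniform on $[0,F_i(Z_i)]$. Thus $X$ is distributed as $(F_i(Z_i)U_i)_i$, where $U$ is uniform on $[0,1]^n$ and independent of $Z$. By Lemma \ref{cont} in dimension $2n$, with $k=n$, the vector $(Z,U)$ satisfies the BK inequality. Lemma \ref{transfer} applies, as $F_i(z_i)u_i$ is increasing in both variables.

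In case (c) the vector $(c_iX_i^{p_i})_i$ is distributed as in Lemma \ref{polya}, with $\alpha_i=1/p_i$ and $\alpha_0=\beta+1$. We conclude by Lemma \ref{transfer} again.
\end{proof}

Case (c) with $\beta=0$ gives the uniform measures on the bodies $\{\sum c_i|x_i|^{p_i}\leq1\}$, among them the Euclidean ball and all the $\ell_p^n$ balls. Case (b) includes $m(s)=(1-s)_+^\beta$ for $\beta\geq n$.

\section{Negative association for intersections of Orlicz balls}

A family $\LL$ of subsets of $[n]$ is {\em laminar} if any two of its members are nested or disjoint. We shall first treat a discrete model, by the induction of Feder and Mihail \cite{FM}; no localization is needed. Related classes of measures on $\{0,1\}^n$ were studied by Pemantle \cite{P}.

\begin{Def}
A {\em regular weight} is a non--zero, finitely supported $\rho:\ZO\to\RO$ whose partial sums $R(k)=\sum_{j\leq k}\rho(j)$ are log--concave; equivalently, $r=\rho/R$ is decreasing on $\{R>0\}$. A {\em laminar system} is a random vector $Y$ in $\ZO^n$ with $\P(Y=y)$ proportional to
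$$\prod_{i=1}^n\rho_i(y_i)\prod_{T\in\LL}m_T(S_T(y)),$$
where the $\rho_i$ are regular weights, $\LL$ is laminar, and the $m_T$ are decreasing log--concave sequences.
\end{Def}

For decreasing sequences $g_1,g_2:\ZO\to\RO$ we write $g_2\prec g_1$ if $g_1(u)g_2(v)\leq g_2(u)g_1(v)$ for all $u\leq v$. A decreasing sequence $m$ is log--concave exactly when $m(\cdot+1)\prec m$. We put $(\rho\star g)(s)=\sum_j\rho(j)g(s+j)$. The next lemma is a discrete form of classical facts on hazard rates (see \cite{BMP}, \cite{KS}); we prove it for completeness.

\begin{lemma}\label{hazard}
Let $\rho,\rho'$ be regular weights and $m$ a decreasing log--concave sequence.
\begin{enumerate}
\item[(i)] If $g_2\prec g_1$, then $\rho\star g_2\prec\rho\star g_1$. In particular $\rho\star m$ is decreasing and log--concave.
\item[(ii)] The convolution $\rho*\rho'$, the product $\rho m$ and the restriction of $\rho$ to an interval are regular weights, unless they are zero.
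\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $\rho$ and $R$ by zero to the negative integers. Let $G_j=\rho\star g_j$ and $\Psi(u,v)=g_2(u)g_1(v)-g_1(u)g_2(v)$. For $s\leq s'$ we use the antisymmetry of $\Psi$ and then sum by parts in $u$:
\begin{align*}
&G_2(s)G_1(s')-G_1(s)G_2(s')\\
&\quad=\sum_{u<v}\big[\rho(u-s)\rho(v-s')-\rho(u-s')\rho(v-s)\big]\Psi(u,v)\\
&\quad=\sum_{u<v}\big[R(u-s)\rho(v-s')-R(u-s')\rho(v-s)\big]\big[\Psi(u,v)-\Psi(u+1,v)\big].
\end{align*}
The first bracket in the last line is non--negative. This is clear if $R(u-s')=0$, and otherwise by regularity
$$\frac{\rho(v-s)}{R(u-s)}=r(v-s)\frac{R(v-s)}{R(u-s)}\leq r(v-s')\frac{R(v-s')}{R(u-s')}=\frac{\rho(v-s')}{R(u-s')}.$$
The second bracket is non--negative too. If $g_1(v)=0$, then $\Psi(u,v)=0$ for $u\leq v$. Otherwise $q=g_2/g_1$ is decreasing on $[0,v]$, and so is $\Psi(\cdot,v)=g_1(v)\,g_1\cdot(q-q(v))$.

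(ii) Let $R'$ denote the partial sums of $\rho'$. The partial sum of $\rho*\rho'$ at $N-s$ equals $(\rho\star g)(s)$, where $g(u)=R'(N-u)$ is decreasing and log--concave. Thus $\rho*\rho'$ is regular by (i).

Let $C$ denote the partial sums of $\rho m$, and put $c=C/(Rm)$ on the interval where $Rm>0$. At the first point of this interval $c=1$, and further on
$$c(k)-1=(1-r(k))\Big(\frac{m(k-1)}{m(k)}c(k-1)-1\Big).$$
As $1-r(k)\geq0$ and $m(k-1)/m(k)\geq1$ increase with $k$, by induction $c$ is increasing. Hence $\rho m/C=r/c$ is decreasing on this interval, and it is zero beyond it.

Restriction to $[0,\theta]$ is a special case of multiplication by $m$. Restriction to $(\theta,\infty)$ replaces $r(k)$ by $r(k)/(1-R(\theta)/R(k))$, which is decreasing.
\end{proof}

By a {\em threshold event} we shall mean an event $\{Y_i>\theta\}$, $\theta\in\ZO$, whose probability is neither $0$ nor $1$. By Lemma \ref{hazard}, a laminar system conditioned on a threshold event or on its complement is again a laminar system. So is the vector of the remaining coordinates conditioned on $Y_j=v$.

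\begin{lemma}\label{pair}
In a laminar system, for $i\neq j$, the function $v\mapsto\P(Y_i>\theta\mid Y_j=v)$ is decreasing where defined.
\end{lemma}

\begin{proof}
Adding sets with $m_T\equiv1$ we may assume that $\LL$ is a binary tree with the root $[n]$, whose leaves are the singletons. For $T\in\LL$ containing neither $i$ nor $j$, take the product of the factors $\rho_l$ for $l\in T$ and $m_{T'}$ for $T'\subset T$. Let $\sigma_T(u)$ be the sum of this product over all $y\in\ZO^T$ with $S_T(y)=u$. It arises from the $\rho_l$ by convolutions and multiplications by the $m_{T'}$, so it is a regular weight.

Let $T^*$ be the smallest member of $\LL$ containing $i$ and $j$. We sum out the coordinates outside $T^*$, descending from the root. At each vertex $T$ passed, a function of $S_T(y)$ is multiplied by $m_T$, and then $\sigma_{T'}\star$ is applied to it, where $T'$ is the child left behind. By Lemma \ref{hazard} we end with a factor $K(u,v)=m^*(u+v)$, where $m^*$ is decreasing and log--concave, and $u,v$ are the sums over the two children of $T^*$. The function $K$ is decreasing in each variable and satisfies
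\begin{equation}\label{rr}
K(u,v)K(u',v')\leq K(u',v)K(u,v')\qquad\mbox{for } u\leq u',\ v\leq v'.
\end{equation}
We continue to descend in the same way, towards $i$ in the first variable and towards $j$ in the second. Multiplication by $m_T(u)$ or $m_T(v)$ preserves both properties of $K$. So does applying $\sigma_{T'}\star$ in the first variable, since (\ref{rr}) says that $K(\cdot,v')\prec K(\cdot,v)$, and by symmetry in the second. Finally $\P(Y_i=u,Y_j=v)$ is proportional to $\rho_i(u)\rho_j(v)K(u,v)$ with $K$ satisfying (\ref{rr}). Summing (\ref{rr}) with these weights over $u\leq\theta<u'$ gives the claim.
\end{proof}

\begin{lemma}\label{regress}
Let $Y$ be a laminar system and $A$ an increasing set. Then:
\begin{enumerate}
\item[(i)] $\cov(\1_A(Y),S(Y))\geq0$;
\item[(ii)] if $A$ does not depend on the $j$th coordinate, and $\nu,\nu'$ are the laws of the remaining coordinates given $Y_j=v$ and $Y_j=v'$ respectively, where $v<v'$, then $\nu'(A)\leq\nu(A)$.
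\end{enumerate}
\end{lemma}

\begin{proof}
We prove by induction on $N$, simultaneously for all systems, that (i) holds when $Y$ takes at most $N$ values and (ii) holds when $\#\supp\nu'\leq N$. As the $m_T$ are decreasing, $\supp\nu'\subset\supp\nu$, and both supports have the same least element $(\min\supp\rho_i)_{i\neq j}$. This settles (ii) for $N=1$, while (i) is then trivial. Let $N>1$.

To prove (i) fix $u$ with $0<\P(S(Y)\leq u)<1$ and let $L=\max S(Y)$. Add a coordinate $y_0$ with the weight $\1_{[0,L]}$, together with the factor $\1_{\{y_0+S(y)\leq L+u\}}$. We obtain a laminar system. Given $y_0=0$ its old coordinates are distributed as $Y$. Given $y_0=L$ they are distributed as $Y$ conditioned on $S(Y)\leq u$, and this law has fewer than $N$ atoms. By the inductive assumption (ii), $\P(Y\in A\mid S(Y)\leq u)\leq\P(Y\in A)$. This means that $\cov(\1_A(Y),\1_{\{S(Y)>u\}})\geq0$, and summing over $u$ gives (i).

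To prove (ii) we may assume $\#\supp\nu'=N$, and apply (i) to $\nu'$. Up to a constant, $S$ is the sum of the indicators of the threshold events of $\nu'$. So one of them, say $E$, satisfies $\nu'(A\mid E)\geq\nu'(A\mid E^c)$. By Lemma \ref{pair}, $\nu(E)\geq\nu'(E)$. The inductive assumption, applied to the system conditioned on $E$ and on $E^c$, gives $\nu(A\mid E)\geq\nu'(A\mid E)$ and $\nu(A\mid E^c)\geq\nu'(A\mid E^c)$. Therefore
$$\nu(A)\geq\nu(E)\nu'(A\mid E)+\nu(E^c)\nu'(A\mid E^c)\geq\nu'(A).\qedhere$$
\end{proof}

\begin{lemma}\label{discNA}
Every laminar system is negatively associated.
\end{lemma}

\begin{proof}
It is enough to consider the indicators $\varphi,\psi$ of increasing events which depend on disjoint sets of coordinates $I$ and $J$ respectively. We use induction on the number of values of $Y$. If the coordinates in $I$ are all constant, there is nothing to prove.

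Otherwise, by Lemma \ref{regress}(i), the covariances of $\varphi$ with the indicators of all the threshold events have a non--negative sum. By Lemma \ref{regress}(ii) those which concern coordinates outside $I$ are non--positive. Thus $\cov(\varphi,\1_E)\geq0$ for some threshold event $E$ concerning a coordinate in $I$. This coordinate is not in $J$, so $\cov(\psi,\1_E)\leq0$. In the identity
$$\cov(\varphi,\psi)=\E\cov(\varphi,\psi\mid\1_E)+\frac{\cov(\varphi,\1_E)\cov(\psi,\1_E)}{\P(E)\P(E^c)}$$
the second term is therefore non--positive, and so is the first, by the inductive assumption.
\end{proof}

From this we obtain the second main result.

\begin{thm}\label{thmNA}
Let $f_1,\ldots,f_n$ be regular, let $\LL$ be a laminar family covering $[n]$, and let $m_T:\RO\to\RO$, $T\in\LL$, be decreasing, log--concave and upper semicontinuous. If $X$ has a density proportional to
$$\prod_{T\in\LL}m_T\Big(\sum_{i\in T}f_i(|x_i|)\Big),$$
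then $(|X_1|,\ldots,|X_n|)$ is negatively associated.
\end{thm}

\begin{proof}
Again we work on $\RO^n$ and use limits in total variation. Setting $f_i=\infty$ wherever $f_i>t_0$ replaces $F_i(t)$ by $F_i(\min\{t,t_0\})$, which is log--concave. Letting $t_0\to\infty$, we may thus assume that each $f_i$ is bounded on the set where it is finite, and that this set is bounded. Next replace $f_i$ by $h\lfloor f_i/h\rfloor$. The $m_T$ are bounded and left--continuous, so as $h\to0$ the new densities converge boundedly to the old one. It suffices to consider $X$ with the new density.

Let $Y_i=\lfloor f_i(X_i)/h\rfloor$, and let $\rho_i(k)$ be the length of the interval $\{\lfloor f_i/h\rfloor=k\}$. The partial sums of $\rho_i$ are the left limits of $F_i$ at the points $(k+1)h$, so $\rho_i$ is a regular weight. Hence $Y$ is a laminar system, with the sequences $k\mapsto m_T(hk)$. Given $Y$, the $X_i$ are independent and uniform on intervals, the $i$th of which moves to the right as $Y_i$ grows. So if $\varphi,\psi$ are bounded, increasing and depend on disjoint sets of coordinates, then $\E(\varphi(X)\mid Y)$ and $\E(\psi(X)\mid Y)$ are increasing functions of disjoint sets of coordinates of $Y$. Their covariance equals $\cov(\varphi(X),\psi(X))$, and it is non--positive by Lemma \ref{discNA}.
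\end{proof}

For Young functions and $\LL=\{[n]\}$ this is the theorem of \cite{W}, since making $m$ upper semicontinuous changes the density only on a null set. For a single constraint, the passage to regular $f_i$ is close to the version with log--concave weights proved there. The case of nested constraints is new, and it covers for instance the uniform measures on the bodies
$$\Big\{x:\sum_{i\leq k}f_i(|x_i|)\leq t_k\mbox{ for } k=1,\ldots,n\Big\}.$$
Laminarity cannot be dropped. On the body $\{|x_1|+|x_2|\leq1,\ |x_2|+|x_3|\leq1\}$ the covariance of $|X_1|$ and $|X_3|$ is a quarter of the variance of $|X_2|$.

We finish by showing that regularity in Theorem \ref{thmNA} and strong regularity in Theorem \ref{thmBK}(a) are necessary, even for negative association in dimension three. Let $\ell_\delta(x)=x$ for $x\leq2\delta$ and $\ell_\delta(x)=\infty$ for $x>2\delta$. This is a strongly regular Young function.

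\begin{prop}\label{sharp}
Let $f$ be an increasing homeomorphism of $\RO$, and consider the densities on $\R^3$ proportional to $m(\ell_\delta(|x_1|)+\ell_\delta(|x_2|)+f(|x_3|))$. If the absolute values are negatively associated for all $\delta>0$ and all $m=\1_{[0,t]}$, $t>0$, then $f$ is regular. If this holds for all $\delta>0$ and all $m=\1_{[t',t]}$, $0\leq t'<t$, then $f$ is strongly regular.
\end{prop}

\begin{proof}
Extend $F=f^{-1}$ by zero to $[-\infty,0]$. For $\eta\in(0,\infty]$ let $H(s)=F(s)-F(s-\eta)$; this function is continuous, and positive for $s>0$. If $m$ is the indicator of $[t-\eta,t]\cap\RO$, then $(|X_1|,|X_2|)$ has a density on $[0,2\delta]^2$ proportional to $H(t-x_1-x_2)$. Let $\Phi_\delta(t)$ be the average of this expression over $[0,\delta]^2$. Negative correlation of the events $\{|X_1|>\delta\}$ and $\{|X_2|>\delta\}$ means that
$$\Phi_\delta(t)\Phi_\delta(t-2\delta)\leq\Phi_\delta(t-\delta)^2.$$
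Thus $\Phi_\delta$ is log--concave along every arithmetic progression in $(0,\infty)$ with step $\delta$. For $0<\eps<s$ take $\delta=\eps/N$ and let $N\to\infty$. We get $H(s-\eps)H(s+\eps)\leq H(s)^2$, so $H$ is log--concave.

For $\eta=\infty$ this is the first claim. Under the second assumption we may let $\eta\to0$. The log--concave measures $\eta^{-1}H(s)\,ds$ converge weakly to $dF$ on compact intervals, so $dF$ is a log--concave measure. As it has no atoms, it has a log--concave density \cite{B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} R. E. Barlow, A. W. Marshall, F. Proschan, Properties of probability distributions with monotone hazard rate, Ann. Math. Statist. 34 (1963).

\bibitem{BMM} W. Bednorz, R. Martynek, R. Meller, Sudakov minoration for unconditional log-concave vectors with negatively associated magnitudes, arXiv:2609.30525.

\bibitem{BG} J. van den Berg, A. Gandolfi, BK-type inequalities and generalized random-cluster representations, Probab. Theory Related Fields 157 (2013); arXiv:1203.3665.

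\bibitem{BJ} J. van den Berg, J. Jonasson, A BK inequality for randomly drawn subsets of fixed size, Probab. Theory Related Fields 154 (2012); arXiv:1105.3862.

\bibitem{BK} J. van den Berg, H. Kesten, Inequalities with applications to percolation and reliability, J. Appl. Probab. 22 (1985).

\bibitem{BM} D. Blackwell, J. B. MacQueen, Ferguson distributions via P\'olya urn schemes, Ann. Statist. 1 (1973).

\bibitem{B} C. Borell, Convex measures on locally convex spaces, Ark. Mat. 12 (1974).

\bibitem{FM} T. Feder, M. Mihail, Balanced matroids, Proc. 24th ACM Symposium on Theory of Computing (1992).

\bibitem{JP} K. Joag-Dev, F. Proschan, Negative association of random variables, with applications, Ann. Statist. 11 (1983).

\bibitem{KS} J. Keilson, U. Sumita, Uniform stochastic ordering and related inequalities, Canad. J. Statist. 10 (1982).

\bibitem{M} K. Markstr\"om, Closure properties and negatively associated measures violating the van den Berg--Kesten inequality, Electron. Commun. Probab. 15 (2010).

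\bibitem{P} R. Pemantle, Towards a theory of negative dependence, J. Math. Phys. 41 (2000).

\bibitem{PW} M. Pilipczuk, J. O. Wojtaszczyk, The negative association property for the absolute values of random variables equidistributed on a generalized Orlicz ball, Positivity 12 (2008); arXiv:0803.0434.

\bibitem{R} D. Reimer, Proof of the van den Berg--Kesten conjecture, Combin. Probab. Comput. 9 (2000).

\bibitem{W} J. O. Wojtaszczyk, A simpler proof of the negative association property for absolute values of measures tied to generalized Orlicz balls, arXiv:0909.4142.

\end{thebibliography}

\end{document}
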